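\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\h}{\check{\mathrm{H}}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\act}{/\!\!/}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Wb}{\overline{W}}
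\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\title{Classifying Spaces for Non-Abelian Gerbes\\ over Manifolds and Proper Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the four versions of smooth non-abelian gerbes studied by Nikolaus and Waldorf are equivalent for every Lie 2-group and over every proper Lie groupoid. This removes their hypothesis of smooth separability, and extends the classification by homotopy classes of maps to orbifolds and to actions of compact Lie groups. Over manifolds, the classification holds for all smooth $\infty$-groups. Over proper Lie groupoids, it holds for all simplicial regular Lie groups, and in finite dimensions smooth and continuous non-abelian cohomology coincide. Examples show that neither properness nor regularity can be omitted.

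\medskip\noindent\textbf{Keywords}: non-abelian gerbe, Lie 2-group, proper Lie groupoid, classifying space

\noindent\textbf{MSC 2020}: Primary 55R65, Secondary 53C08, 55R91, 22A22
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a strict Lie 2-group and $M$ be a smooth manifold. Nikolaus and Waldorf \cite{NW} compare four descriptions of a smooth $\Gamma$-gerbe over $M$:
\begin{description}
\item[\normalfont Version I:] smooth \v Cech cocycles, whose classes form the set $\h^1(M,\Gamma)$.
\item[\normalfont Version II:] continuous maps from $M$ to the classifying space $\fB|\Gamma|$.
\item[\normalfont Version III:] $\Gamma$-bundle gerbes.
\item[\normalfont Version IV:] principal $\Gamma$-2-bundles.
\end{description}
They identify I, III and IV for every $\Gamma$, and their equivalence between III and IV persists if $M$ is replaced by a Lie groupoid. Version II is the one that turns the classification into a problem of homotopy theory. It is tied to the others only over manifolds, and only if $\Gamma$ is \emph{smoothly separable}, i.e.\ if the isomorphism classes of objects form a manifold onto which $\Gamma_0$ submerses \cite[Theorem 4.6]{NW}. Whether this hypothesis is needed is left open in \cite[Remark 4.2]{NW}. It already fails for the automorphism 2-groups of certain connected Lie groups (Example \ref{ex:mautner}).

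In this article we remove both restrictions. Over a Lie groupoid, a classifying map has to record what happens on the isotropy groups. Its target is therefore a \emph{global space} $\fB_{\gl}\Gamma$, and its source is the global homotopy type $\Pi X$ of the groupoid (Section \ref{sec:shape}).

\begin{theorem}\label{th:main}
For every Lie 2-group $\Gamma$ and every proper Lie groupoid $X$ there are natural bijections between the following sets:
\begin{enumerate}
\item[\rm I.] the smooth cohomology $\rH^1(X,\Gamma)$, and also the continuous cohomology $\rH^1_c(X,\Gamma)$;
\item[\rm II.] the homotopy classes of maps $\Pi X\to\fB_{\gl}\Gamma$;
\item[\rm III.] the isomorphism classes of $\Gamma$-bundle gerbes over $X$;
\item[\rm IV.] the isomorphism classes of principal $\Gamma$-2-bundles over $X$.
\end{enumerate}
For a manifold $M$ this reads $\h^1(M,\Gamma)\cong\h^1_c(M,\Gamma)\cong[M,\fB|\Gamma|]$. For an action of a compact Lie group $K$ on $M$, the set {\rm II} is the set $[M,\fB_K\Gamma]^K$ of equivariant homotopy classes of maps into a $K$-space $\fB_K\Gamma$.
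\end{theorem}

We derive Theorem \ref{th:main} from three more general results, none of which limits the categorical level.
\begin{itemize}
\item Over manifolds, we determine exactly which smooth $\infty$-stacks $F$ have their isomorphism classes of sections classified by the underlying homotopy type of $F$: those whose sheaf of components is constant (Theorem \ref{th:manifolds}). In particular, principal bundles for \emph{every} smooth $\infty$-group are classified by its classifying space. Smooth and continuous cohomology agree for all simplicial locally convex Lie groups (Theorem \ref{th:lcmanifolds}).
\item Over proper Lie groupoids, we classify principal bundles for every simplicial \emph{regular} Lie group, possibly of infinite dimension, and we describe the fixed point spaces of the classifying space (Theorem \ref{th:proper}).
\item Over proper Lie groupoids, smooth and continuous cohomology agree for every finite-dimensional simplicial Lie group (Theorem \ref{th:smoothing}).
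\end{itemize}

The closest earlier work is the following. M\"uller and Wockel \cite{MW} compare smooth and continuous bundles for ordinary locally convex Lie groups, and Baez and Stevenson \cite{BS} classify continuous 2-bundles. The sequel \cite{NW2} to \cite{NW} admits infinite-dimensional 2-groups, but assumes smooth separability in its main results. In higher generality, the known classifications are up to \emph{concordance}: see Baas, B\"okstedt and Kro \cite{BBK}, Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP}, and Sati and Schreiber \cite[Theorem 4.1.12]{SS}. The passage from concordance to isomorphism is made for ordinary topological groups in \cite[Theorem 4.1.13]{SS}, and for diffeological groups in \cite{CW}. Over manifolds, our contribution is this passage for all smooth $\infty$-groups; it adapts the classical argument with partitions of unity \cite{Dold}.

Equivariant classifications are known for ordinary structure groups \cite{LM,LU} and for $\mathrm{U}(1)$-gerbes \cite{AS,TXL}. Sati and Schreiber \cite{SS} treat structure groups of truncated homotopy type, for proper actions of discrete groups with what they call resolvable singularities. Our results allow all compact isotropy groups and need no truncation. We use the description of global spaces by Clough, Cnossen and Linskens \cite{CCL}, and three classical ideas: averaging over proper groupoids \cite{Cra}, trivializing a deformation by averaging its derivative \cite{PS}, and the center of mass \cite{GK}.

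Section \ref{sec:prelim} collects the results we quote, and Section \ref{sec:conc} contains two general statements about concordance. The three results listed above are proved in Sections \ref{sec:man}, \ref{sec:proper} and \ref{sec:smoothing}, and Theorem \ref{th:main} is deduced at the end of Section \ref{sec:smoothing}. In Section \ref{sec:sharp} we test the hypotheses against examples.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known. Manifolds are Hausdorff and second countable. Manifolds and Lie groups are finite-dimensional unless they are called locally convex or regular; for these we follow \cite{Neeb}.

\subsection{Smooth $\infty$-Groups and their Cohomology}

Let $\HH$ be the $\infty$-topos of sheaves of spaces on the site of smooth manifolds. Since manifolds have finite covering dimension, Postnikov towers in $\HH$ converge, and equivalences are detected on the stalks at points of manifolds \cite[Section 7.2]{HTT}. For $F,X\in\HH$ we write $F(X)$ for the space of maps $X\to F$, and call its paths \emph{isomorphisms}. Homotopy \emph{sheaves} are denoted by $\upi_k$.

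A \emph{smooth $\infty$-group} is a group object $\mathcal G$ of $\HH$. The deloopings $\B\mathcal G$ are exactly the pointed objects with $\upi_0=*$, and $\pi_0\B\mathcal G(X)$ is the set of isomorphism classes of principal $\mathcal G$-bundles over $X$ \cite{NSS}. If $G$ is a sheaf of simplicial groups, then $\B G$ is the sheafification of the simplicial classifying space $\Wb G$.

Throughout, $r\in\{0,\infty\}$. For a locally convex manifold $Z$ we denote by $Z^r$ the sheaf $C^r(-,Z)$. A simplicial locally convex Lie group $G$ gives two sheaves of simplicial groups $G^\infty\subset G^0$, and we put
\[
\rH^1(X,G):=\pi_0\B G^\infty(X)\quad\text{and}\quad \rH^1_c(X,G):=\pi_0\B G^0(X).
\]
A Lie 2-group $\Gamma$ is regarded as a simplicial Lie group via its nerve. The 2-stack of $\Gamma$-bundle gerbes is defined in \cite[Section 5.1]{NW} by delooping the monoidal stack of principal $\Gamma$-bundles and stackifying. Thus it is $\B\Gamma^\infty$.

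A locally convex Lie group $G$ is called \emph{regular} if it is regular in Milnor's sense and its Lie algebra $\g$ is Mackey complete. Examples are all Banach Lie groups, and the diffeomorphism groups of compact manifolds. We use two consequences of regularity. Smooth $\g$-valued maps can be integrated over compact sets, smoothly in parameters. And for every manifold $S$, the logarithmic derivative $\delta\gamma:=(\partial_t\gamma)\gamma^{-1}$ is a bijection
\begin{equation}\label{eq:log}
\delta: C^\infty(S\times\R,G)/C^\infty(S,G)\to C^\infty(S\times\R,\g).
\end{equation}

\subsection{Proper Lie Groupoids}

We identify a Lie groupoid $X$ with the colimit in $\HH$ of its nerve $X_\bullet$. Then $F(X)=\lim_{p}F(X_p)$, which is the way gerbes over Lie groupoids are defined in \cite{NW}. A Lie groupoid is \emph{proper} if $(s,t):X_1\to X_0\times X_0$ is a proper map. Examples are manifolds, orbifolds, and the action groupoids $M\act K$ of compact Lie groups. We write $\mathcal BH:=\pt\act H$. A proper Lie groupoid has the following properties.
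\begin{enumerate}
\item[(P1)] Its orbit space $T$ is locally compact, second countable and Hausdorff, and has partitions of unity by invariant smooth functions \cite{PPT}.
\item[(P2)] Every point of $T$ has a neighborhood over which $X$ is equivalent to $V\act H$, for an orthogonal representation $V$ of a compact Lie group $H$, with the point corresponding to the origin \cite{Zung,CS}.
\item[(P3)] The submersion $X_0\to X$ carries a smooth density along its fibres that has proper support and total mass one. It is the product of a Haar system and a cut-off function \cite{Cra}.
\end{enumerate}
For $F\in\HH$, the assignment $U\mapsto F(X|_U)$ is a sheaf of spaces on $T$.

\subsection{Shapes and Global Spaces}\label{sec:shape}

Let $\A^n:=\{x\in\R^{n+1}\mid\sum x_i=1\}$. For $F\in\HH$ we put
\[
\C F(X):=\big|\,[n]\mapsto F(X\times\A^n)\,\big|\quad\text{and}\quad \sh F:=\C F(\pt).
\]
The set $\pi_0\C F(X)$ consists of the \emph{concordance classes}: one identifies the restrictions $P_0,P_1\in F(X)$ of every $P\in F(X\times\R)$. The presheaf $\C F$ is \emph{homotopy invariant}, i.e.\ $\C F(X)\simeq\C F(X\times\R)$ \cite{BBP,CCL}. The \emph{shape} functor $\sh$ preserves colimits and finite products \cite{BBP}.

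\begin{theorem}[{\cite[Theorem 1.1]{BBP}}]\label{th:bbp}
For every $F\in\HH$ and every manifold $M$ there is a natural equivalence $\C F(M)\simeq\Map(M,\sh F)$.
\end{theorem}

Let $\mathrm{Glo}$ be the $\infty$-category whose objects are the compact Lie groups, with mapping spaces $\C(\mathcal BK)(\mathcal BH)$. Presheaves on $\mathrm{Glo}$ are called \emph{global spaces}. A proper Lie groupoid $X$ has the global homotopy type $\Pi X: H\mapsto\C X(\mathcal BH)$. We regard the stacks of proper Lie groupoids as a site, whose coverings are the open covers of the orbit spaces.

\begin{theorem}[{\cite[Main Theorem]{CCL}, \cite[Theorem 4.4.16]{Cno}}]\label{th:ccl}
\begin{enumerate}
\item[\rm(a)] Evaluation on the groupoids $\mathcal BH$ is an equivalence from homotopy invariant sheaves $\Phi$ on proper Lie groupoids to global spaces, and $\Phi(X)\simeq\Map(\Pi X,\Phi|_{\mathrm{Glo}})$.
\item[\rm(b)] For a compact Lie group $K$, every homotopy invariant sheaf $\Phi$ on $K$-manifolds is of the form $\Map_K(-,Y)$, for a $K$-space $Y$ with $Y^H\simeq\Phi(K/H)$.
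\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:shape}
For a locally convex manifold $Z$, the natural maps $\sh Z^\infty\to\sh Z^0\to\Sing Z$ are equivalences.
\end{lemma}

\begin{proof}
If $Z$ is a convex open subset of a locally convex space, all three spaces are contractible. In general, the convex chart domains form a basis, so $Z$ has an open hypercover $U_\bullet$ whose terms are disjoint unions of such domains. On stalks one sees that $Z^r$ is the colimit of $U_\bullet^r$. By \cite[Theorem 1.3]{DI}, $\Sing Z$ is the colimit of $\Sing U_\bullet$.
\end{proof}

For a simplicial locally convex Lie group $G$, let $\fB|G|$ be the classifying space of the diagonal of the bisimplicial group $\Sing G_\bullet$. For a Lie 2-group the nerve is a good simplicial space, so that this is the space of Version II up to weak equivalence. Lemma \ref{lem:shape} gives
\begin{equation}\label{eq:shapeBG}
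\sh\B G^\infty\simeq\sh\B G^0\simeq\fB|G|.
\end{equation}

\section{Concordance and Isomorphism}\label{sec:conc}

In this section $F\in\HH$ is arbitrary, and $X$ is a proper Lie groupoid with orbit space $T$. We first show that the triviality of concordances is a local question. Given $P\in F(X\times\R)$, we call an open set $U\times J\subset T\times\R$ a \emph{box} if $P$ is isomorphic over $X|_U\times J$ to a pullback from $X|_U$.

\begin{lemma}\label{lem:glue}
If $T\times\R$ is covered by boxes, then $P_0\cong P_1$.
\end{lemma}

\begin{proof}
For a smooth function $u:X\to\R$ let $P_u\in F(X)$ be the pullback of $P$ along $(\mathrm{id},u)$. Suppose $u$ and $u'$ agree outside a closed set $C\subset T$. We write $u\sim_Cu'$ if the identity $P_u=P_{u'}$ over $T\setminus C$ is homotopic to the restriction of an isomorphism over $T$. This relation is transitive and is preserved by enlarging $C$. By the sheaf property, it suffices to find such an isomorphism over an open neighborhood of $C$. We prove $u\sim_Cu'$ in three cases.

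\emph{Case 1: there is a box $U\times J$ with $C\subset U$ and $u(U),u'(U)\subset J$.} Over the box choose an isomorphism $P\cong\mathrm{pr}^*P'$. It induces isomorphisms $P_u\cong P'$ and $P_{u'}\cong P'$ over $U$. Over $U\setminus C$ these are pullbacks along the same map. Hence the resulting isomorphism $P_u\cong P_{u'}$ is homotopic to the identity there.

\emph{Case 2: $C$ is compact.} Put $u_s:=u+s(u'-u)$. Since $C\times[0,1]$ is compact, there are open sets $U_1,\dots,U_m$ covering $C$ and an integer $N$ with the following property: for all $i$ and $0\le j<N$ there is a box $U_i\times J$ such that $u_s(U_i)\subset J$ for all $s\in[\frac jN,\frac{j+1}N]$. Choose invariant smooth functions $\chi_i\ge0$ with $\supp\chi_i\subset U_i$, whose sum is at most $1$ and equals $1$ on $C$. Put
\[
v_{j,i}:=u+\tfrac1N(j+\chi_1+\dots+\chi_i)(u'-u).
\]
Then $v_{0,0}=u$, $v_{j,m}=v_{j+1,0}$ and $v_{N,0}=u'$. Case 1, applied to the set $C\cap\supp\chi_i$, shows $v_{j,i-1}\sim_Cv_{j,i}$.

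\emph{Case 3: $C$ is the union of a locally finite family of disjoint compact sets $C_n$.} Choose disjoint open neighborhoods $W_n$ of the $C_n$ and apply Case 2 over each $W_n$. The resulting isomorphisms form one over the union of the $W_n$.

Now let $(\lambda_n)$ be a locally finite partition of unity with compact supports, such that $\supp\lambda_n$ and $\supp\lambda_m$ are disjoint for $|n-m|\geq2$. Put $\lambda:=\sum\lambda_{2n}$. Case 3 applies to the pairs $(0,\lambda)$ and $(\lambda,1)$, so that $P_0\cong P_\lambda\cong P_1$.
\end{proof}

\begin{definition}
We call $F$ \emph{rigid} if $\pi_0F(X)\to\pi_0F(X\times\R)$ is a bijection for every proper Lie groupoid $X$.
\end{definition}

For rigidity it is enough that $P_0\cong P_1$ for all $X$ and all $P\in F(X\times\R)$. Indeed, applying this to the pullback of $P$ along $(x,t,s)\mapsto(x,st)$ gives $P\cong\mathrm{pr}^*P_0$.

For $P\in F(X)$, let $\Aut(P)$ be the smooth $\infty$-group that assigns to $S$ the loop space of $F(X\times S)$ at the pullback of $P$.

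\begin{proposition}\label{prop:rigid}
Suppose $F$ is rigid. Then, on proper Lie groupoids:
\begin{enumerate}
\item[\rm(a)] $\C F(X)\simeq\coprod_{[P]\in\pi_0F(X)}B(\sh\Aut(P))$. In particular, $\pi_0\C F(X)=\pi_0F(X)$.
\item[\rm(b)] $\C(F_1\times_FF_2)\simeq\C F_1\times_{\C F}\C F_2$ for all maps $F_1\to F\leftarrow F_2$.
\item[\rm(c)] $\C F$ is a homotopy invariant sheaf.
\end{enumerate}
\end{proposition}

\begin{proof}
By rigidity, the simplicial set $\pi_0F(X\times\A^\bullet)$ is constant. Hence $F(X\times\A^\bullet)$ is the disjoint union of the simplicial spaces $BA^P_\bullet$, where $A^P_\bullet:=\Aut(P)(\A^\bullet)$. Realization commutes with $B$, which gives (a).

A simplicial space over $BA^P_\bullet$ is the homotopy quotient of a simplicial space with an $A_\bullet^P$-action, and fibre products correspond to products with the diagonal action. Realization commutes with finite products and with homotopy quotients. It therefore preserves fibre products over $F(X\times\A^\bullet)$. This gives (b), and also shows that $\C F$ satisfies descent for open covers with two members.

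Each $A_\bullet^P$ can be modelled by a bisimplicial group. Its diagonal is a Kan complex, and infinite products of Kan complexes are homotopy products. So by (a), $\C F$ turns disjoint unions into products.

The sieves for which a presheaf satisfies descent after every pullback form a Grothendieck topology. For $\C F$, this topology contains all finite open covers and all covers by disjoint open sets. By (P1), $T$ is the union of two open sets, each a disjoint union of relatively compact open sets. Each of the latter is covered by finitely many members of any given open cover. So the topology contains all open covers (compare \cite{Pav}), which proves (c).
\end{proof}

\section{Classification over Manifolds}\label{sec:man}

For every $F\in\HH$, Theorem \ref{th:bbp} provides a natural map $\pi_0F(M)\to[M,\sh F]$.

\begin{theorem}\label{th:manifolds}
The map $\pi_0F(M)\to[M,\sh F]$ is a bijection for all manifolds $M$ if and only if the sheaf $\upi_0F$ is constant.
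\end{theorem}

\begin{proof}
Suppose $\upi_0F$ is constant, and let $P\in F(M\times\R)$. Near each point, $P$ is isomorphic to the pullback of its value at that point. So $M\times\R$ is covered by boxes, and Lemma \ref{lem:glue} gives $P_0\cong P_1$. Thus $\pi_0F(M)=\pi_0\C F(M)$, and Theorem \ref{th:bbp} applies. Conversely, if the map is always bijective, then $\pi_0F(\pt)\to\pi_0F(\R^n)$ is bijective for all $n$. Hence $\upi_0F$ is constant.
\end{proof}

\begin{corollary}\label{co:groups}
For every smooth $\infty$-group $\mathcal G$ and every manifold $M$, the isomorphism classes of principal $\mathcal G$-bundles over $M$ are in natural bijection with $[M,B(\sh\mathcal G)]$.
\end{corollary}

The next consequence connects our cohomology sets with \v Cech cocycles. It is needed again in Section \ref{sec:proper}.

\begin{lemma}\label{lem:strict}
Let $G$ be a sheaf of simplicial groups and $S\cong\R^n$. Then $\Wb G(S)\to\B G(S)$ is an equivalence.
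\end{lemma}

\begin{proof}
Both spaces are connected, the second by Corollary \ref{co:groups}. If $G$ is a sheaf of ordinary groups, both have the loop space $G(S)$, and the claim follows.

In general we show by induction on $m$ that the map is $m$-connected for all $G$; we have just seen this for $m=0$. Let $G'$ be the d\'ecalage of $G$, with $G'_n=G_{n+1}$. It is sectionwise weakly equivalent to $G_0$, and the omitted face map $G'\to G$ is sectionwise surjective. Let $G''$ be its kernel. We obtain a map from the fibre sequence $\Wb G''(S)\to\Wb G'(S)\to\Wb G(S)$ to the fibre sequence $\B G''(S)\to\B G'(S)\to\B G(S)$. All six spaces are connected. The map of total spaces is an equivalence, and the map of fibres is $m$-connected by induction. So the map of base spaces is $(m+1)$-connected.
\end{proof}

\begin{theorem}\label{th:lcmanifolds}
For every simplicial locally convex Lie group $G$ and every manifold $M$, the natural maps
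\[
\rH^1(M,G)\to\rH^1_c(M,G)\to[M,\fB|G|]
\]
are bijections. If $G$ is the nerve of a Lie 2-group $\Gamma$, the first two sets are $\h^1(M,\Gamma)$ and $\h^1_c(M,\Gamma)$.
\end{theorem}

\begin{proof}
The first claim follows from Corollary \ref{co:groups} and \eqref{eq:shapeBG}. For the second, choose an open cover all of whose non-empty finite intersections are diffeomorphic to $\R^n$. By descent and Lemma \ref{lem:strict}, $\B\Gamma^r(M)$ is the homotopy limit of $\Wb\Gamma^r$ over the \v Cech nerve. The components of this limit are the equivalence classes of $\Gamma$-1-cocycles of class $C^r$ on the cover. Such covers are cofinal.
\end{proof}

\begin{example}\label{ex:mautner}
Let $\alpha$ be irrational, and let $H=\mathbb C^2\rtimes\R$ be the Mautner group, where $t\in\R$ acts by $(e^{it},e^{i\alpha t})$. The torus $\mathrm U(1)^2$ acts on $H$ by automorphisms, and the inner ones among them form a dense proper subgroup. So the inner automorphisms are not closed in $\Aut(H)$, and the 2-group $\mathrm{AUT}(H)$ is not smoothly separable. Theorem \ref{th:lcmanifolds} classifies its gerbes.
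\end{example}

\begin{remark}
Strictness is not needed over manifolds. Let $Z$ be a simplicial locally convex manifold with $Z_0=\pt$, for instance a Lie $n$-group in the sense of \cite{Hen}. The colimits of $Z_\bullet^\infty$ and $Z^0_\bullet$ in $\HH$ are connected, and by Lemma \ref{lem:shape} their shape is the fat realization $\|Z\|$. So both define the cohomology $[M,\|Z\|]$.
\end{remark}

\section{Classification over Proper Lie Groupoids}\label{sec:proper}

Let $G$ be a simplicial regular Lie group. We denote by $\fB_{\gl}G$ the restriction of $\C(\B G^\infty)$ to $\mathrm{Glo}$. In this section we prove:

\begin{theorem}\label{th:proper}
The sheaf $\B G^\infty$ is rigid, and for every proper Lie groupoid $X$ there is a natural bijection
\[
\rH^1(X,G)\cong[\Pi X,\fB_{\gl}G].
\]
For a compact Lie group $K$ there is a $K$-space $\fB_KG$ such that $\rH^1(M\act K,G)\cong[M,\fB_KG]^K$ for all $K$-manifolds $M$. For closed subgroups $H\subset K$,
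\begin{equation}\label{eq:fixed}
(\fB_KG)^H\simeq(\fB_{\gl}G)(H)\simeq\coprod_{[\rho]\in\rH^1(\mathcal BH,G)}B(\sh\Aut(\rho)).
\end{equation}
\end{theorem}

In \eqref{eq:fixed}, $\rho$ runs over the conjugacy classes of weak homomorphisms $H\to G$, and $\Aut(\rho)$ is the centralizer. For an ordinary Lie group this is the familiar description of the fixed points \cite{LM}.

The proof of Section \ref{sec:man} does not carry over, because a bundle over a groupoid need not be trivial over any non-empty open subset of the orbit space. Instead, we view the trivialization of a concordance as a reduction of the structure group. Section \ref{sec:lifting} gives a criterion for the existence of reductions, and Section \ref{sec:moser} applies it.

\subsection{A Criterion for Reductions}\label{sec:lifting}

\begin{definition}
Let $\mathcal K$ be a sheaf of groups. An \emph{averaging $\mathcal K$-module} is a sheaf $\fa$ of $C^\infty$-modules with a $C^\infty$-linear action of $\mathcal K$, together with additive maps $\int_\mu:\fa(S')\to\fa(S)$, one for each submersion $p:S'\to S$ and each smooth density $\mu$ along its fibres with support proper over $S$. We require:
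\begin{enumerate}
\item[\rm(i)] the maps $\int_\mu$ commute with base change;
\item[\rm(ii)] $\int_\mu p^*a=(\int\mu)\,a$ for $a\in\fa(S)$;
\item[\rm(iii)] $\int_\mu(p^*g\cdot a)=g\cdot\int_\mu a$ for $g\in\mathcal K(S)$ and $a\in\fa(S')$.
\end{enumerate}
\end{definition}

If the action factors through a quotient sheaf of $\mathcal K$, then $\fa$ is also an averaging module for that quotient. The following is the vanishing theorem of \cite[Proposition 1]{Cra} in the form we need.

\begin{lemma}\label{lem:vanish}
Let $X$ be a proper Lie groupoid, and let $\mathcal A$ be the sheaf over $X$ associated with a $\mathcal K$-torsor and an averaging $\mathcal K$-module. Then $\rH^j(X,\mathcal A)=0$ for all $j>0$.
\end{lemma}

\begin{proof}
The restriction of $\mathcal A$ to each $X_p$ is a $C^\infty$-module, hence acyclic. So $\rH^*(X,\mathcal A)$ is the cohomology of the complex $\mathcal A(X_\bullet)$ with differential $d=\sum(-1)^id_i^*$.

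For a map $S\to X$ and $(p,\mu)$ as above, we define $\int_\mu:\mathcal A(S')\to\mathcal A(S)$ by trivializing the torsor locally on $S$. By (i) and (iii) this is well-defined. Now $X_p$ is the $(p+1)$-fold fibre product of $X_0$ over $X$, and the face map $d_0:X_{p+1}\to X_p$ is a base change of $X_0\to X$. Let $h$ be the integration along $d_0$ against the density (P3). Then $hd_0^*=\mathrm{id}$ by (ii), and $hd_i^*=d_{i-1}^*h$ for $i\geq1$ by (i). Thus $hd+dh=\mathrm{id}$ in positive degrees.
\end{proof}

Let $\mathcal G'\subset\mathcal G$ be sheaves of simplicial groups. The fibre of $\B\mathcal G'\to\B\mathcal G$ is the quotient $Q:=\mathcal G/\mathcal G'$. The left action of $\mathcal G'$ on $Q$ fixes the base point, so that $\mathcal G'_0$ acts on the sheaves $\upi_kQ$. We consider the Moore--Postnikov tower
\[
\B\mathcal G'\to\dots\to Y_1\to Y_0\to\B\mathcal G,
\]
in which $Y_k\to\B\mathcal G$ has the fibre $\tau_{\le k}Q$.

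\begin{proposition}\label{prop:lift}
Suppose that for each $k\geq1$ the sheaf of groups $\upi_kQ$, with its action, underlies an averaging $\mathcal G'_0$-module. Then $\pi_0\B\mathcal G'(X)\to\pi_0Y_0(X)$ is a bijection for every proper Lie groupoid $X$.
\end{proposition}

\begin{proof}
Let $k\geq1$. The map $\B\mathcal G'\to Y_{k-1}$ has connected fibres. Hence $Y_{k-1}$ is connected, and $\upi_1Y_{k-1}$ is a quotient of $\mathcal G'_0$. Since $\upi_kQ$ is abelian, the map $Y_k\to Y_{k-1}$ is a $k$-gerbe whose band is $\upi_kQ$, twisted by the action of $\upi_1Y_{k-1}$.

Given a map $X\to Y_{k-1}$, let $\mathcal A$ be the pullback of this band. The obstruction to lifting the map to $Y_k$ lies in $\rH^{k+1}(X,\mathcal A)$. If it vanishes, the space of lifts has the homotopy groups $\pi_j=\rH^{k-j}(X,\mathcal A)$. By Lemma \ref{lem:vanish}, the fibres of $Y_k(X)\to Y_{k-1}(X)$ are therefore non-empty and $(k-1)$-connected.

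The tower converges. So every fibre of $\B\mathcal G'(X)\to Y_0(X)$ is the limit of a tower of connected spaces whose maps are surjective on $\pi_1$. Such a limit is non-empty and connected.
\end{proof}

\subsection{Proof of Theorem \ref{th:proper}}\label{sec:moser}

Let $\g$ be the simplicial Lie algebra of $G$. We consider the simplicial sheaves
\[
\mathcal G(S):=C^\infty(S\times\R,G_\bullet)\quad\text{and}\quad\mathfrak v(S):=C^\infty(S\times\R,\g_\bullet),
\]
and the subgroup $\mathcal G':=G^\infty\subset\mathcal G$ of maps that do not depend on $t\in\R$. For $S\cong\R^n$, Lemma \ref{lem:strict} gives
\[
\B\mathcal G(S)\simeq\Wb\mathcal G(S)=\Wb G^\infty(S\times\R)\simeq\B G^\infty(S\times\R).
\]
Hence the natural map $\B\mathcal G\to\B G^\infty(-\times\R)$ is an equivalence of sheaves. Under this equivalence, $\B\mathcal G'\to\B\mathcal G$ is the pullback along the projection that forgets $\R$. To prove rigidity, it thus suffices to lift every map $P:X\to\B\mathcal G$ to $\B\mathcal G'$.

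The logarithmic derivative \eqref{eq:log} is natural in the Lie group. So it is an isomorphism $Q=\mathcal G/\mathcal G'\cong\mathfrak v$ of pointed simplicial sheaves. The left action of $\mathcal G$ on $Q$ becomes the affine action
\begin{equation}\label{eq:gauge}
\gamma\cdot\xi=\Ad_\gamma\xi+\delta\gamma,
\end{equation}
which restricts to the adjoint action of $\mathcal G'$.

Taking sections is exact on sheaves of $C^\infty$-modules, so that $(\upi_k\mathfrak v)(S)=\pi_k(\mathfrak v(S))$. Integration along fibres defines maps $\mathfrak v(S')\to\mathfrak v(S)$. They commute with the continuous linear faces and degeneracies of $\g$, and with $\Ad_\gamma$ for $\gamma\in\mathcal G_0(S)$. Consequently, for each $k\geq0$ the sheaf $\upi_k\mathfrak v$ with the adjoint action is an averaging $\mathcal G_0$-module. In particular, Proposition \ref{prop:lift} applies.

It remains to lift $P$ to $Y_0$. Such a lift is a section of the sheaf over $X$ associated with $P$ and the action \eqref{eq:gauge} on $\upi_0\mathfrak v$. This sheaf is a torsor under the sheaf $\mathcal A$ associated with $P$ and the adjoint action on $\upi_0\mathfrak v$. By Lemma \ref{lem:vanish} we have $\rH^1(X,\mathcal A)=0$, so a section exists. Thus $\B G^\infty$ is rigid.

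By Proposition \ref{prop:rigid}, $\Phi:=\C(\B G^\infty)$ is a homotopy invariant sheaf with $\pi_0\Phi(X)=\rH^1(X,G)$. We apply Theorem \ref{th:ccl}(a) to $\Phi$, and Theorem \ref{th:ccl}(b) to the sheaf $M\mapsto\Phi(M\act K)$. This gives the two bijections. Since $(K/H)\act K\simeq\mathcal BH$, formula \eqref{eq:fixed} follows from Proposition \ref{prop:rigid}(a). \qed

\section{Equivalence between Smooth and Continuous Cohomology}\label{sec:smoothing}

In this section $G$ is a finite-dimensional simplicial Lie group.

\begin{theorem}\label{th:smoothing}
For every proper Lie groupoid $X$, the map $\rH^1(X,G)\to\rH^1_c(X,G)$ is a bijection.
\end{theorem}

The homotopy sheaves of $G^r$ need not be Lie groups; this is the difficulty that smooth separability avoids. We show in Section \ref{sec:germs} that they nevertheless have the same \emph{germs} as Lie groups. In Section \ref{sec:bottom} we use this to compare smooth and continuous torsors under $\upi_0$. The higher homotopy sheaves are then handled by Proposition \ref{prop:lift}.

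\subsection{Germs of the Homotopy Sheaves}\label{sec:germs}

Let $A$ be a sheaf of groups and $x$ a point of a manifold. Evaluation at $x$ is a homomorphism from the stalk $A_x$ to $A(\pt)$, and it is split by the constant germs. We call its kernel $A_x^\circ$ the group of \emph{pointed germs}. We have $A_x=A_x^\circ\rtimes A(\pt)$, and the functor $A\mapsto A_x^\circ$ is exact.

We put $A_k^r:=\upi_kG^r$ and $D^r:=A_0^r$. Let $\fa_k:=\pi_k\g$; this is a finite-dimensional vector space, and $\upi_k\g^r=\fa_k^r$. Let $L$ be the simply connected Lie group with Lie algebra $\fa_0$.

\begin{lemma}\label{lem:germs}
\begin{enumerate}
\item[\rm(a)] For $k\ge0$, the map $A_k^\infty\to A_k^0$ is injective, and it is bijective over $\pt$.
\item[\rm(b)] For $k\geq1$ there is a $G_0^\infty$-equivariant isomorphism $\fa_k^0/\fa_k^\infty\cong A_k^0/A_k^\infty$.
\item[\rm(c)] The adjoint action induces homomorphisms $D^r\to\Aut(L)^r$. There are $D^r$-equivariant homomorphisms $e:L^r\to D^r$, compatible for $r=\infty$ and $r=0$, that are bijective on pointed germs.
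\end{enumerate}
\end{lemma}

\begin{proof}
The exponential map is natural, so it is a pointed simplicial map $\g^r\to G^r$. It is equivariant for conjugation by $G_0^r$. In each degree it is a local diffeomorphism at zero, and so it induces an isomorphism of simplicial sets $(\g^r)_x^\circ\cong(G^r)_x^\circ$. By exactness, we obtain bijections
\begin{equation}\label{eq:germs}
\exp:(\fa_k^r)_x^\circ\to(A_k^r)_x^\circ\qquad(k\geq0).
\end{equation}
Since $G^\infty(\pt)=G^0(\pt)$, claim (a) follows on stalks. For $k\geq1$, the map $\exp:\fa_k^r\to A_k^r$ is a homomorphism, being induced on homotopy groups by a pointed map. The stalks of the two quotients in (b) are the quotients of the groups of pointed germs. So \eqref{eq:germs} gives (b).

For (c), let $N\subset G_1$ be the kernel of $d_1$, let $\mathfrak n$ be its Lie algebra, and put $\partial:=d_0|_N$. Then $D^r=G_0^r/\partial N^r$ and $\fa_0=\g_0/\partial\mathfrak n$. For $n\in N$ and $\xi\in\g_0$, the element $\Ad_ns_0\xi-s_0\xi$ lies in $\mathfrak n$ and has the boundary $\Ad_{\partial n}\xi-\xi$. Hence $\partial N$ acts trivially on $\fa_0$, which gives the map $D^r\to\Aut(L)^r$.

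Let $\tilde G$ be the universal cover of the identity component of $G_0$. The projection $\g_0\to\fa_0$ integrates to a surjection $\tilde G\to L$. Its kernel is connected, since $L$ is simply connected, and has the Lie algebra $\partial\mathfrak n$. So the image in $G_0$ of a $C^r$ map into this kernel is locally of the form $\partial(n\exp\nu)$, with $n\in N$ and a $C^r$ map $\nu$ into $\mathfrak n$. Therefore $\tilde G^r\to D^r$ factors through a homomorphism $e:L^r\to D^r$. It is equivariant by construction. On pointed germs, $e\circ\exp_L$ is the bijection \eqref{eq:germs} for $k=0$, and $\exp_L$ is bijective.
\end{proof}

We will use part (c) in the following form:
\begin{itemize}
\item[$(*)$] \emph{Let $Y\subset S$ be a compact submanifold, and let $c\in D^r(S)$ restrict to $1$ on $Y$. Then there is a unique germ along $Y$ of a $C^r$ map $\tilde c$ into $L$ with $e(\tilde c)=c$ and $\tilde c|_Y=1$.}
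\end{itemize}
Indeed, at each $y\in Y$ there is a unique pointed germ that lifts $c$. Its restriction to $Y$ is a pointed germ that lifts $1$, and so equals $1$. Hence it is also the unique pointed lift at all nearby points of $Y$, and these germs glue.

\subsection{Torsors under the Sheaf of Components}\label{sec:bottom}

We put $E^r:=\B D^r$.

\begin{lemma}\label{lem:Erigid}
The sheaves $E^\infty$ and $E^0$ are rigid.
\end{lemma}

\begin{proof}
Let $P\in E^r(X\times\R)$. By Lemma \ref{lem:glue} it suffices to find a box around each point. By (P2), a neighborhood of the point is of the form $(V\oplus\R)\act H$, with trivial action on $\R$. We show that $P$ is, near the origin, a pullback from $\mathcal BH$.

Let $W\subset V\oplus\R$ be a ball around the origin over which the underlying torsor is trivial; we shrink $W$ when needed. Then $P$ is given by a section $\rho\in D^r(H\times W)$ with $\rho(hk,w)=\rho(h,kw)\rho(k,w)$. The homomorphism $\rho_0:=\rho(-,0)$ makes $H$ act on $L$, and we write $\ell\mapsto{}^h\ell$ for this action. The section $c(h,w):=\rho(h,w)\rho_0(h)^{-1}$ is trivial on $H\times0$. Let $\tilde c:H\times W\to L$ be its lift according to $(*)$. Uniqueness in $(*)$, applied along $H\times H\times0$, gives
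\[
\tilde c(hk,w)=\tilde c(h,kw)\cdot{}^h\tilde c(k,w).
\]
So the maps $f_w(h):=\tilde c(h,h^{-1}w)$ satisfy $f_{kw}(kh)=\tilde c(k,w)\cdot{}^kf_w(h)$.

We take the center of mass of $f_w$. For $(b,w)$ near $(1,0)\in L\times W$ put
\[
\Psi(b,w):=\int_H\log\big(b^{-1}f_w(h)\big)\,dh\in\fa_0,
\]
using the normalized Haar measure. We have $\Psi(b,0)=-\log b$. By the implicit function theorem, $\Psi(b,w)=0$ has a unique solution $b(w)$ near $1$ for small $w$, and $b(w)$ is of class $C^r$. The substitution $h\mapsto kh$ gives
\[
\Psi\big(\tilde c(k,w)\cdot{}^kb,\;kw\big)={}^k\Psi(b,w).
\]
Since $H$ is compact, uniqueness implies $b(kw)=\tilde c(k,w)\cdot{}^kb(w)$ for all $k\in H$ and all small $w$. Applying $e$, we get
\[
\rho(k,w)=e(b(kw))\,\rho_0(k)\,e(b(w))^{-1}.
\]
Thus $P$ is isomorphic to the pullback of $\rho_0$.
\end{proof}

\begin{lemma}\label{lem:Eequiv}
The map $\C E^\infty(X)\to\C E^0(X)$ is an equivalence for every proper Lie groupoid $X$.
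\end{lemma}

\begin{proof}
Both sides are homotopy invariant sheaves, by Lemma \ref{lem:Erigid} and Proposition \ref{prop:rigid}(c). By Theorem \ref{th:ccl}(a) we may assume $X=\mathcal BH$. We compare the two decompositions of Proposition \ref{prop:rigid}(a).

The set $\pi_0E^r(\mathcal BH)$ consists of the homomorphisms $\rho\in D^r(H)$, modulo conjugation by $D^r(\pt)$. Let $\rho\in D^0(H)$ be a homomorphism. Its germ at $1$ lifts to a pointed germ in $L$. By uniqueness of lifts at $(1,1)\in H\times H$, this is a local homomorphism. A continuous local homomorphism between Lie groups is smooth. So $\rho$ lies in $D^\infty$ near $1$, and by translation everywhere. Together with Lemma \ref{lem:germs}(a), this shows that the map is bijective on $\pi_0$.

Now fix $\rho$. Its automorphism group is the sheaf $Z^r\subset D^r$ of those $z\in D^r(S)$ that commute with $\rho$ over $H\times S$. Let $J\subset L$ be the closed subgroup fixed by the action of $H$ through $\rho$. By equivariance, $e$ restricts to $J^r\to Z^r$.

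This restriction is bijective on pointed germs. Indeed, let $z=e(\ell)$ be a pointed germ of $Z^r$ at $x$, where $\ell$ is a pointed germ of $L^r$. Then ${}^h\ell(s)$ and $\ell(s)$ lift the same section along $H\times\{x\}$. By $(*)$ they agree, so $\ell$ takes values in $J$.

Since $Z^\infty(\pt)=Z^0(\pt)$, we conclude on stalks that $J^0/J^\infty\to Z^0/Z^\infty$ is an isomorphism of sheaves. The shape functor preserves homotopy quotients. So $\sh(J^0/J^\infty)$ is contractible by Lemma \ref{lem:shape}, and $\sh(Z^0/Z^\infty)$ is the fibre of $B(\sh Z^\infty)\to B(\sh Z^0)$. Hence this map is an equivalence.
\end{proof}

\subsection{Proofs of Theorems \ref{th:smoothing} and \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:smoothing}]
We apply Proposition \ref{prop:lift} to $G^\infty\subset G^0$. By Lemma \ref{lem:germs}(a), the long exact homotopy sequence of $Q=G^0/G^\infty$ gives $\upi_kQ=A_k^0/A_k^\infty$ for all $k\geq0$. For $k=0$, this identifies the first stage of the Moore--Postnikov tower as
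\[
Y_0=\B G^0\times_{E^0}E^\infty.
\]
The left action of $G^\infty$ on $Q$ coincides with conjugation. So for $k\geq1$, Lemma \ref{lem:germs}(b) identifies $\upi_kQ$ with $\fa_k^0/\fa_k^\infty$, equipped with the adjoint action. The sections of this sheaf over $S$ are $C^0(S,\fa_k)/C^\infty(S,\fa_k)$. Integration along fibres preserves both continuity and smoothness, so it is an averaging $G_0^\infty$-module. Thus
\[
\rH^1(X,G)\cong\pi_0Y_0(X)
\]
for all proper $X$. In particular $Y_0$ is rigid, by Theorem \ref{th:proper}.

It remains to show that $\varphi:\pi_0Y_0(X)\to\rH^1_c(X,G)$ is bijective. By Lemmas \ref{lem:Erigid} and \ref{lem:Eequiv}, the map $\pi_0E^\infty(X)\to\pi_0E^0(X)$ is surjective. Hence $\varphi$ is surjective. Since $E^0$ is rigid, Proposition \ref{prop:rigid}(b) and Lemma \ref{lem:Eequiv} give
\[
\C Y_0\simeq\C(\B G^0)\times_{\C E^0}\C E^\infty\simeq\C(\B G^0).
\]
Since $Y_0$ is rigid, $\pi_0Y_0(X)=\pi_0\C Y_0(X)$. So the composite of $\varphi$ with the projection $\rH^1_c(X,G)\to\pi_0\C(\B G^0)(X)$ is bijective, and $\varphi$ is injective.
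\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The 2-stack of $\Gamma$-bundle gerbes is $\B\Gamma^\infty$, so the set III is $\rH^1(X,\Gamma)$. It is in bijection with IV by \cite[Corollary 7.2]{NW}, with $\rH^1_c(X,\Gamma)$ by Theorem \ref{th:smoothing}, and with II by Theorem \ref{th:proper}. The last two assertions are contained in Theorems \ref{th:lcmanifolds} and \ref{th:proper}.
\end{proof}

\section{Necessity of the Hypotheses}\label{sec:sharp}

A classification by homotopy classes implies that concordant bundles are isomorphic. The following examples show that this can fail without properness, and without regularity.

\begin{example}[Properness]
Let $G=\R$, regarded as a Lie 2-group with only identity morphisms. Then $\rH^1(\mathcal B\Z,G)=\mathrm{Hom}(\Z,\R)=\R$, and all these classes are concordant. For $X=\R\times\mathcal B\Z$, the map of Theorem \ref{th:smoothing} is the inclusion $C^\infty(\R,\R)\subset C^0(\R,\R)$, which is not surjective.

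A non-compact Lie group $K$ with finitely many components contains a closed subgroup isomorphic to $\Z$, and $(K/\Z)\act K\simeq\mathcal B\Z$. So both failures occur for $K$-manifolds. Thus, for a Lie group $K$ with finitely many components, each of the following holds for all Lie 2-groups and all $K$-manifolds \emph{if and only if} $K$ is compact: equivariant gerbes are classified by a $K$-space; smooth and continuous equivariant cohomology agree.
\end{example}

\begin{example}[Regularity]
Let $v\in C^\infty(S^1,\R)$ be a function none of whose Fourier coefficients vanishes. Let $V\subset C^\infty(S^1,\R)$ be the subspace of all convolutions $\theta*v$, where $\theta$ is a real distribution with finite support and $\hat\theta(0)=0$. It is invariant under rotation and differentiation, so $G:=V\rtimes S^1$ is a locally convex Lie group. The formula
\[
\rho_t(h):=\big(t(hv-v),\,h\big)
\]
defines a smooth family of homomorphisms $S^1\to G$. If $\rho_1$ were conjugate to $\rho_0$, then $v+\theta*v$ would be constant for some $\theta$ as above. This forces $\hat\theta(n)=-1$ for all $n\neq0$. Then $\theta$ is the Haar measure minus the Dirac measure, whose support is not finite. So $\rho_0$ and $\rho_1$ are concordant but not isomorphic over $\mathcal BS^1$. Theorem \ref{th:proper} therefore fails for this group, although Theorem \ref{th:lcmanifolds} applies to it.
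\end{example}

\begin{remark}
Over manifolds, the comparison of smooth and continuous cohomology holds for all locally convex structure groups. Over proper Lie groupoids we have proved it only in finite dimensions, which is the setting of \cite{NW}. We do not know whether Theorem \ref{th:smoothing} extends to all simplicial regular Lie groups.
\end{remark}

\end{document}
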